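\documentclass[10pt,reqno]{amsart}
\usepackage{mathptmx}
\usepackage{amssymb,mathtools,amsthm,bm}
\usepackage{enumerate}
\usepackage{natbib}
\usepackage{hyperref}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\values}{\mathcal{X}}
\newcommand{\gambles}{\mathcal{L}}
\newcommand{\conts}{\mathcal{C}}
\newcommand{\domain}{\mathcal{K}}
\newcommand{\poly}{\mathcal{V}}
\newcommand{\counts}{\mathcal{N}}
\newcommand{\simplex}{\Sigma}
\newcommand{\lpr}{{\underline{P}}}
\newcommand{\clpr}{{\underline{Q}}}
\newcommand{\rlpr}{{\underline{R}}}
\newcommand{\mult}{{\mathit{Mn}}}
\newcommand{\cmult}{{\mathit{CoMn}}}
\newcommand{\btheta}{{\bm{\theta}}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\cm}{\mathbf{m}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cyl}[1]{\widetilde{#1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\osc}{osc}

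\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{running}{Running example}

\begin{document}
\title[Representing exchangeable lower previsions]{A short proof of the
  representation theorem for exchangeable lower previsions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the Representation Theorem of de Cooman,
  Quaeghebeur and Miranda for countable exchangeable sequences described by
  coherent lower previsions. The representing lower prevision is defined as
  the limit of the distributions of the sample frequencies. One count of index
  tuples shows that this limit exists and reproduces the given model. No
  finite representation theorem, Bernstein expansion, lower envelope or
  measure is needed. The argument also provides a rate of convergence, and it
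  applies to variables with values in an arbitrary set.
\end{abstract}
\keywords{Exchangeability, lower prevision, coherence, Representation Theorem,
  sample frequencies, multinomial sampling.}
\maketitle

\section{Introduction}\label{sec:intro}
This paper is concerned with sequences of random variables that a subject
judges to be exchangeable, and about which his beliefs may be imprecise. For
precise beliefs, the Representation Theorem of \citet{finetti1937} reduces any
model for such a sequence to a model for the parameter of a multinomial
process. \citet[Section~9.5]{walley1991} brought exchangeability into the
theory of coherent lower previsions, and \citet[Theorem~5]{cooman2009} proved
the corresponding theorem there: a time consistent family of exchangeable
coherent lower previsions is represented by a unique coherent lower prevision
on the polynomials on a simplex. Our aim is to prove their theorem more
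simply.

We know of two earlier routes to it. The proof of \citet{cooman2009} first
represents finite exchangeable sequences by sampling without replacement, and
translates time consistency into an identity for count distributions. It then
expands polynomials in the Bernstein basis and matches that identity with the
formula for degree elevation. Finally, it uses a result from approximation
theory: the least Bernstein coefficient of a polynomial tends to its minimum
as the degree is raised. Later work on sets of desirable gambles
\citep{cooman2012} and on choice functions \citep{vancamp2017} stays within
the Bernstein framework. The other route, suggested by
\citet[Sections~9.5.3 and~9.5.4]{walley1991}, is to write the model as a lower
envelope of exchangeable linear previsions and to represent each of those. It
requires a separation theorem, in addition to a complete proof of de Finetti's
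theorem, such as those of \citet{heath1976}, \citet{diaconis1980} or
\citet{kirsch2019}.

The proof given here has two steps. A multinomial polynomial, evaluated at the
frequencies of $N$ observations, is an average of gambles, and all but a
vanishing fraction of these are permutations of one and the same gamble. So
the lower prevision of the average converges as $N$ grows. The limit is the
representation, and it is coherent because coherence is preserved under
limits.

The count in the first step is classical. It is the comparison between
sampling with and without replacement of \citet{freedman1977}, and it also
underlies the comparison between the $U$-statistics of \citet{hoeffding1948}
and their plug-in versions. The closest earlier result is the finite de
Finetti bound of \citet{diaconis1980}, which is the case of our
Proposition~\ref{prop:estimate} for linear previsions; see
\citet{gavalakis2024} for a survey. For binary variables, \citet{kirsch2019}
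uses the same count to find the limiting moments of the frequency, in the
spirit of de Finetti's own argument. We take two further ideas from
\citet{cooman2009}: applying super-additivity to an average of permuted
gambles, as in their Theorem~2, and viewing the representation as a limit of
frequency distributions, which they deduce afterwards in their Theorem~6. Our
contribution is to observe that the count, applied directly to gambles, allows
this limit to serve as the \emph{definition}, and that all the other steps of
both routes can then be left out.

We proceed as follows. Section~\ref{sec:lower} recalls coherence.
Section~\ref{sec:finite} introduces exchangeability and proves the one
estimate we need, and Section~\ref{sec:representation} derives the
Representation Theorem from it. Section~\ref{sec:further}, which plays no part
in that proof, treats continuous gambles and infinite sets of values.

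\section{Coherent lower previsions}\label{sec:lower}
A \emph{gamble} on a non-empty set $\Omega$ is a bounded real function on it,
and $\gambles(\Omega)$ is the linear space of all such functions. We write
$\osc f:=\sup f-\inf f$. A real functional $\lpr$ on a linear space
$\domain\subseteq\gambles(\Omega)$ is a \emph{coherent lower prevision}
\citep[Chapter~2]{walley1991} when, for all $u,v\in\domain$ and all real
$\lambda\geq0$:
\begin{enumerate}[(P1)]
\item $\lpr(u)\geq\inf u$ [accepting sure gains];
\item $\lpr(\lambda u)=\lambda\lpr(u)$ [non-negative homogeneity];
\item $\lpr(u+v)\geq\lpr(u)+\lpr(v)$ [super-additivity].
\end{enumerate}
It is a \emph{linear prevision} if moreover $\lpr(-u)=-\lpr(u)$ for all $u$.
By (P3) we have $\lpr(u)-\lpr(v)\geq\lpr(u-v)$, and likewise with $u$ and $v$
interchanged. Hence
\begin{equation}\label{eq:close}
  \lpr(u-v)\geq-\epsilon\quad\text{and}\quad\lpr(v-u)\geq-\epsilon
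  \quad\Longrightarrow\quad\abs{\lpr(u)-\lpr(v)}\leq\epsilon.
\end{equation}
We need nothing else from the theory.

\section{Exchangeable random variables}\label{sec:finite}
\subsection{Definitions}
Let $\values$ be a non-empty finite set. Beliefs about $N$ variables with
values in $\values$ are modelled by a coherent lower prevision $\lpr^N$ on
$\gambles(\values^N)$. For a permutation $\pi$ of $\{1,\dots,N\}$ and a gamble
$u$ on $\values^N$, let $(\pi u)(\bx):=u(x_{\pi(1)},\dots,x_{\pi(N)})$. We
call $\lpr^N$ \emph{exchangeable} if
\begin{equation*}
  \lpr^N(\pi u-u)\geq0\quad\text{for all $u$ and all $\pi$}.
\end{equation*}
Replacing $u$ by $-u$ shows that then also $\lpr^N(u-\pi u)\geq0$. For
$n\leq N$, the \emph{cylindrical extension} to $\values^N$ of a gamble $f$ on
$\values^n$ is given by $\cyl{f}(\bx):=f(x_1,\dots,x_n)$.

\subsection{Frequencies and polynomials}
For $\bx\in\values^N$ and $z\in\values$, let $T_z(\bx)$ be the number of
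components of $\bx$ equal to $z$. These numbers make up the \emph{count
vector} $\bT^N(\bx)$. The \emph{frequency vector} $\bF^N(\bx):=\bT^N(\bx)/N$
belongs to the simplex $\simplex$ of all probability mass functions $\btheta$
on $\values$. The \emph{multinomial prevision} of a gamble $f$ on $\values^n$
is
\begin{equation}\label{eq:mult}
  \mult^n(f\vert\btheta)
  :=\sum_{\bz\in\values^n}f(\bz)\,\theta_{z_1}\cdots\theta_{z_n},
  \quad\btheta\in\simplex.
\end{equation}
So $\mult^n(f\vert\cdot)$ belongs to the linear space $\poly(\simplex)$ of
polynomial gambles on $\simplex$. Conversely, \emph{every element of
$\poly(\simplex)$ has this form}. Indeed, $\mult^n(f\vert\cdot)$ is linear in
$f$, and since $\sum_z\theta_z=1$, any monomial
$\theta_{z_1}\cdots\theta_{z_m}$ with $0\leq m\leq n$ is obtained by taking
for $f$ the indicator of $\{(z_1,\dots,z_m)\}\times\values^{n-m}$.

The following estimate compares a gamble with its polynomial, evaluated at the
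frequencies.

\begin{proposition}\label{prop:estimate}
  Let $1\leq n\leq N$, and let $\lpr^N$ be an exchangeable coherent lower
  prevision on $\gambles(\values^N)$. For any gamble $f$ on $\values^n$, with
  $p:=\mult^n(f\vert\cdot)$,
  \begin{equation*}
    \bigl\lvert\lpr^N(p\circ\bF^N)-\lpr^N(\cyl{f})\bigr\rvert
    \leq\frac{n(n-1)}{2N}\osc f.
  \end{equation*}
\end{proposition}

\begin{proof}
  For each of the $N^n$ tuples $\bi\in\{1,\dots,N\}^n$, let
  $f_\bi(\bx):=f(x_{i_1},\dots,x_{i_n})$. Given $\bx$ and $\bz$, exactly
  $T_{z_1}(\bx)\cdots T_{z_n}(\bx)$ tuples satisfy
  $(x_{i_1},\dots,x_{i_n})=\bz$, so Equation~\eqref{eq:mult} gives
  \begin{equation*}
    p\circ\bF^N=\frac{1}{N^n}\sum_\bi f_\bi.
  \end{equation*}
  If the components of $\bi$ are distinct, then $f_\bi=\pi\cyl{f}$ for any
  permutation $\pi$ that extends $k\mapsto i_k$, and therefore
  $\lpr^N(\pm(f_\bi-\cyl{f}))\geq0$ [exchangeability]. There are at most
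  $\binom{n}{2}N^{n-1}$ other tuples, and for these
  $\lpr^N(\pm(f_\bi-\cyl{f}))\geq-\osc f$ [accepting sure gains]. So for
  either sign [non-negative homogeneity and super-additivity],
  \begin{equation*}
    \lpr^N\bigl(\pm(p\circ\bF^N-\cyl{f})\bigr)
    \geq\frac{1}{N^n}\sum_\bi\lpr^N\bigl(\pm(f_\bi-\cyl{f})\bigr)
    \geq-\frac{n(n-1)}{2N}\osc f.
  \end{equation*}
  Now apply~\eqref{eq:close}.
\end{proof}

\begin{running}
  Let $\values=\{0,1\}$, and identify $\btheta$ with the probability $\theta$
  of a one, and $\bF^N$ with the frequency $F$ of ones. The gamble
  $f(z_1,z_2)=z_1(1-z_2)$ has polynomial $\theta(1-\theta)$, and the average
  in the proof is
  \begin{equation*}
    F(1-F)=\frac{1}{N^2}\sum_{i,j=1}^Nx_i(1-x_j).
  \end{equation*}
  The $N(N-1)$ terms with $i\neq j$ can each be exchanged for $\cyl{f}$, and
  the others vanish. So here
  $\lpr^N(F(1-F))=(1-\frac{1}{N})\lpr^N(\cyl{f})$. $\lozenge$
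\end{running}

\section{A representation theorem for exchangeable sequences}
\label{sec:representation}
\subsection{Time consistency and count distributions}
A countable exchangeable sequence is described by a family of exchangeable
coherent lower previsions $\lpr^n$ on $\gambles(\values^n)$, $n\geq1$, that is
\emph{time consistent}:
\begin{equation*}
  \lpr^N(\cyl{f})=\lpr^n(f)
  \quad\text{for all $N\geq n\geq1$ and $f\in\gambles(\values^n)$}.
\end{equation*}
Fix such a family. Let $\counts^n:=\bT^n(\values^n)$ be the set of count
vectors, and $\nu(\cm)$ the number of $\bz\in\values^n$ with count vector
$\cm$. For a gamble $g$ on $\counts^n$, the \emph{count distribution} and the
\emph{count multinomial prevision} are
\begin{equation}\label{eq:counts}
  \clpr^n(g):=\lpr^n(g\circ\bT^n),\qquad
  \cmult^n(g\vert\btheta)
  :=\sum_{\cm\in\counts^n}g(\cm)\nu(\cm)\prod_{z\in\values}\theta_z^{m_z}
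  =\mult^n(g\circ\bT^n\vert\btheta),
\end{equation}
where the last equality groups the terms of~\eqref{eq:mult} by count vector.

\subsection{The representation}
We define
\begin{equation}\label{eq:definition}
  \rlpr(p):=\lim_{N\to\infty}\lpr^N(p\circ\bF^N),\quad p\in\poly(\simplex).
\end{equation}
The right-hand side involves only the function $p$, and not any particular way
of writing it.

\begin{lemma}\label{le:limit}
  The limit~\eqref{eq:definition} exists for every $p\in\poly(\simplex)$, and
  it equals $\lpr^n(f)$ whenever $p=\mult^n(f\vert\cdot)$. The functional
  $\rlpr$ is a coherent lower prevision on $\poly(\simplex)$.
\end{lemma}

\begin{proof}
  Every $p$ can be written as $\mult^n(f\vert\cdot)$, and for any such $n$ and
  $f$, Proposition~\ref{prop:estimate} and time consistency give
  $\lpr^N(p\circ\bF^N)\to\lpr^n(f)$. Each functional
  $p\mapsto\lpr^N(p\circ\bF^N)$ inherits (P1)--(P3) from $\lpr^N$, because
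  $p\mapsto p\circ\bF^N$ is linear and $\inf(p\circ\bF^N)\geq\inf p$. These
  three properties are preserved in the limit.
\end{proof}

We have arrived at Theorem~5 of \citet{cooman2009}.

\begin{theorem}[Representation Theorem]\label{theo:representation}
  Let $\lpr^n$, $n\geq1$, be exchangeable coherent lower previsions on
  $\gambles(\values^n)$ that form a time consistent family. Then exactly one
  coherent lower prevision $\rlpr$ on $\poly(\simplex)$ satisfies
  \begin{equation}\label{eq:representation}
    \lpr^n(f)=\rlpr(\mult^n(f\vert\cdot))
    \quad\text{and}\quad
    \clpr^n(g)=\rlpr(\cmult^n(g\vert\cdot))
  \end{equation}
  for all $n\geq1$, $f\in\gambles(\values^n)$ and $g\in\gambles(\counts^n)$.
\end{theorem}

\begin{proof}
  Lemma~\ref{le:limit} provides a coherent $\rlpr$ that satisfies the first
  equality. The second is its special case $f=g\circ\bT^n$,
  by~\eqref{eq:counts}. The first equality determines $\rlpr$, since every
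  polynomial is some $\mult^n(f\vert\cdot)$.
\end{proof}

Equation~\eqref{eq:representation} shows that $\rlpr$ is a linear prevision if
and only if all the $\lpr^n$ are. In the converse direction, any coherent
$\rlpr$ on $\poly(\simplex)$ defines a family $\lpr^n$
through~\eqref{eq:representation}. Its members are coherent because
$\mult^n(f\vert\cdot)$ is linear in $f$ and at least $\inf f$. They are
exchangeable because $\mult^n(\pi f-f\vert\cdot)=0$, and time consistent
because $\mult^N(\cyl{f}\vert\cdot)=\mult^n(f\vert\cdot)$.

\begin{running}
  Letting $N\to\infty$ in the earlier identity, we find that the lower
  probability of a one followed by a zero is $\rlpr(\theta(1-\theta))$. It is
  essential that the count is applied to all gambles, and not only to those
  that yield moments. The coherent lower previsions $p\mapsto\min p$ and
  $p\mapsto\min\{p(0),p(1)\}$ agree on $\theta^k$ and on $-\theta^k$ for every
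  $k$, yet on $-\theta(1-\theta)$ they take the values $-\frac14$ and $0$. So
  the method of moments, as used by \citet{kirsch2019}, cannot identify an
  imprecise representation. $\lozenge$
\end{running}

\section{Looking beyond polynomials and finite sets}\label{sec:further}
\subsection{Convergence in distribution}
For polynomials, the convergence of the frequency distributions is built into
the definition of $\rlpr$, and Proposition~\ref{prop:estimate} bounds the
error by a multiple of $1/N$. Theorem~6 of \citet{cooman2009}, which concerns
the space $\conts(\simplex)$ of continuous gambles, follows from this and
Weierstrass's theorem that every element of $\conts(\simplex)$ is a uniform
limit of polynomials.

\begin{theorem}
  The representation $\rlpr$ has a unique coherent extension to
  $\conts(\simplex)$. Its value at $h$ is
  $\lim_{N\to\infty}\lpr^N(h\circ\bF^N)$.
\end{theorem}

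\begin{proof}
  Given $h\in\conts(\simplex)$ and $\epsilon>0$, choose a polynomial $p$ with
  $\sup\abs{h-p}\leq\epsilon$. By (P1) and~\eqref{eq:close},
  $\abs{\lpr^N(h\circ\bF^N)-\lpr^N(p\circ\bF^N)}\leq\epsilon$ for all $N$. So
  the limits inferior and superior of $\lpr^N(h\circ\bF^N)$ both lie within
  $\epsilon$ of $\rlpr(p)$. As $\epsilon$ is arbitrary, the limit exists, and
  it is coherent as in Lemma~\ref{le:limit}. By (P1) and~\eqref{eq:close}
  again, the value at $h$ of any coherent extension lies within $\epsilon$ of
  $\rlpr(p)$, which proves uniqueness.
\end{proof}

\subsection{Arbitrary sets of values}
For precise models, representation on general spaces goes back to
\citet{hewitt1955}. In the present setting it takes no extra work. Let
$\values$ be any non-empty set, and let $\simplex$ be the set of probability
mass functions on $\values$ with finite support. The sum~\eqref{eq:mult} then
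has finitely many non-zero terms, and we now \emph{define} $\poly(\simplex)$
as the set of all gambles $\mult^n(f\vert\cdot)$ with $n\geq1$ and
$f\in\gambles(\values^n)$.

\begin{theorem}
  With these definitions, Theorem~\ref{theo:representation} holds for every
  non-empty set $\values$.
\end{theorem}

\begin{proof}
  The set $\poly(\simplex)$ is a linear space, because
  $\mult^N(\cyl{f}\vert\cdot)=\mult^n(f\vert\cdot)$ allows any two of its
  elements to be written with the same $n$. Every frequency vector has finite
  support, so $\bF^N$ maps into $\simplex$. The proofs of
  Proposition~\ref{prop:estimate}, Lemma~\ref{le:limit} and
  Theorem~\ref{theo:representation} now apply word for word.
\end{proof}

\section{Conclusions}
The Representation Theorem for exchangeable lower previsions follows from
(P1)--(P3) and the fact that at most $\binom{n}{2}N^{n-1}$ of the tuples in
$\{1,\dots,N\}^n$ contain a repetition.

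Compared with the envelope route, we keep only the count on which the bound of
\citet{diaconis1980} rests. We do not condition on the composition of an urn,
construct a limiting measure, or pass to dominating linear previsions and
back.

Compared with the Bernstein route, we need neither the finite representation
theorem, nor the uniqueness of Bernstein expansions, nor degree elevation. The
approximation result used on that route is not assumed either: it is a special
case of Proposition~\ref{prop:estimate}. To see this, take for $\lpr^N$ the
uniform distribution on the sequences with count vector $\cm$. Then
$\lpr^N(p\circ\bF^N)=p(\cm/N)$, while $\lpr^N(\cyl{f})$ is the coefficient of
$\nu(\cm)\prod_z\theta_z^{m_z}$ in $p=\mult^N(\cyl{f}\vert\cdot)$, that is, a
Bernstein coefficient of $p$ of degree $N$. The proposition says that these
two numbers differ by at most $\frac{n(n-1)}{2N}\osc f$.

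\end{document}
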